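\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\step}[2]{\smallskip\par\noindent\emph{Step #1: #2.}}
\newcommand{\case}[2]{\smallskip\par\noindent\emph{Case #1: #2.}}

\begin{document}
\title{Non-crossing matchings in convex position with many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $R(t,k)$ be the least $n$ such that, however the segments spanned
  by $n$ points in convex position are coloured with $t$ colours, some
  $k+1$ pairwise disjoint segments have the same colour. If crossings
  are allowed, the corresponding number is $(t+1)k+2$, by a theorem of
  Cockayne and Lorimer. K\'arolyi, Pach and T\'oth proved that
  $R(t,k)$ has the same value for $t=2$, which gives a general upper
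  bound of about $3tk/2$. We show that, as $t\to\infty$, the formula of
  Cockayne and Lorimer is asymptotically correct for $R(t,k)$ if and
  only if $k=t^{o(1)}$. In particular, $R(t,k)=(1+o(1))tk$ for every
  fixed $k$.
\end{abstract}
\maketitle

\section{Introduction}

Given $n$ points in convex position in the plane, the \emph{complete
convex geometric graph} $K_n$ has these points as vertices and the
segments between them as edges. A set of pairwise disjoint edges is a
\emph{plane matching}. For positive integers $t$ and $k$, let $R(t,k)$
be the least $n$ such that every colouring of the edges of $K_n$ with
$t$ colours contains a monochromatic plane matching with $k+1$ edges.
Cockayne and Lorimer~\cite{CL} proved that if the edges of the matching
are allowed to cross, then the answer is $(t+1)k+2$. Since $K_{2tk+2}$
has a plane matching with $tk+1$ edges, we get
\begin{equation}\label{eq:trivial}
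  (t+1)k+2\leq R(t,k)\leq 2tk+2.
\end{equation}

K\'arolyi, Pach and T\'oth~\cite{KPT} showed that the lower bound is
attained for $t=2$, even for arbitrary points in general position.
Splitting the colours into two groups then gives
$R(t,k)\leq 3\lceil t/2\rceil k+2$. The problem for more colours was
studied further by K\'arolyi and Rosta~\cite{KR} and, in the language
of ordered graphs, by Bar\'at, Gy\'arf\'as and T\'oth~\cite{BGT}. For
$k=1$, it asks for the chromatic number of a geometric Kneser graph
introduced by Araujo, Dumitrescu, Hurtado, Noy and
Urrutia~\cite{ADHNU}. This number was determined by Fabila-Monroy,
Jonsson, Valtr and Wood~\cite{FJVW}, whose formula yields
$R(t,1)=t+\sqrt{2t}+O(1)$.

Thus the lower bound in~\eqref{eq:trivial} is not always attained, but
for $k=1$ it is asymptotically correct as the number of colours grows.
We determine for which $k=k(t)$ this remains true. The answer is
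governed by the parameter
\[
  \lambda=2+\frac{\log t}{\log(2k)},
\]
where, as everywhere in this paper, logarithms are to base $2$.

\begin{theorem}\label{thm:main}
  There is an absolute constant $C$ such that for all $t,k\geq 1$,
  \[
    2^{-C\lambda}\leq\frac{R(t,k)}{tk}-1\leq\frac{C\log\lambda}{\lambda}.
  \]
\end{theorem}

We do not know the true rate of decay in $\lambda$, and our proof of the
upper bound does not extend to arbitrary points in general position.
The two bounds are, however, strong enough to locate the threshold. They
also show that the error term of order $\sqrt t$ found for $k=1$ does
not persist for large $k$.

\begin{proposition}\label{p:threshold}
  Let $t\to\infty$ and $k=k(t)$. Then $R(t,k)=(1+o(1))tk$ if and only
  if $k=t^{o(1)}$. Moreover, if $\varepsilon>0$ and $k$ is a constant
  that is large enough in terms of $\varepsilon$, then
  $R(t,k)\geq tk+t^{1-\varepsilon}$ for all large $t$.
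\end{proposition}
\begin{proof}
  By Theorem~\ref{thm:main}, the ratio $R(t,k)/(tk)$ tends to $1$
  exactly when $\lambda\to\infty$, that is, when
  $\log k=o(\log t)$. For the second assertion, write the lower bound
  in the theorem as
  \[
    R(t,k)-tk\geq 2^{-2C}k\,t^{1-C/\log(2k)}.\qedhere
  \]
\end{proof}

Lemma~\ref{lem:lower} below shows that $(R(t,k)-tk)/\sqrt t$ is
unbounded for every fixed $k\geq 60$.

\section{Proof of Theorem~\ref{thm:main}}

We number the vertices by consecutive elements of $\N=\{0,1,2,\dots\}$
in their order along the convex hull. An edge is written as $uv$ with
$u<v$; it has \emph{left end} $u$, \emph{right end} $v$ and \emph{size}
$v-u+1$. Two edges $uv$ and $u'v'$ with $u\leq u'$ are disjoint
precisely when they are \emph{separated} ($v<u'$) or \emph{nested}
($u<u'<v'<v$). This depends only on the order of the vertices, so we may
speak of plane matchings in a graph on any subset of $\N$. An
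\emph{interval} is a set of consecutive vertices.

Write $uv\preceq u'v'$ if $u\leq u'$ and $v\leq v'$. A \emph{chain} is a
set of edges that is totally ordered by $\preceq$. Two edges are
incomparable exactly when they are nested. Hence, by Dilworth's
theorem~\cite{D}, a graph whose plane matchings have at most $a$ edges
is a union of $a$ chains (some possibly empty).

We prove one lemma for each of the two bounds, and deduce the theorem at
the end of the section.

\begin{lemma}\label{lem:lower}
  Let $k\geq 24$ and $h=4\lfloor k/12\rfloor$. For every $t\geq 1$,
  \[
    R(t,k)\geq\Bigl(1+\frac{t^{-2/\log h}}{384}\Bigr)tk.
  \]
\end{lemma}
\begin{proof}
  Note that $h\geq 8$ and $3h\leq k\leq 6h$. Say that a set $X$ of
  vertices \emph{supports} a graph $G$ if, for every interval $I$, each
  plane matching of $G$ inside $I$ has at most $|X\cap I|$ edges. We
  will cover the edges by graphs supported by pairwise disjoint sets of
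  size at most $k$, in such a way that many vertices lie in none of
  these sets.

  \step{1}{the initial cover}
  We begin with a periodic version of the staircase construction used
  for $k=1$ in~\cite{FJVW}. For $i\in\N$, put $b(3i+1)=3i+6$ and
  $b(3i+2)=3i+3$. For each $y\in\N$ not divisible by $3$, let $T_y$
  consist of
  \begin{itemize}
  \item the edges with right end $y$,
  \item the edges joining $y-1$ to a vertex $v$ with $y\leq v\leq b(y)$,
    and
  \item the edges joining $y$ to a vertex $v\geq b(y)$.
  \end{itemize}
  The edges of the first and third kinds contain $y$. Those of the
  second kind contain $y-1$, and each of them crosses or shares an end
  with every edge of the other two kinds. So no two edges of $T_y$ are
  disjoint. An interval containing an edge of $T_y$ contains $y$, and
  therefore $\{y\}$ supports $T_y$.

  Consider an edge $uv$. If $3\nmid v$, it lies in $T_v$, so let
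  $3\mid v$. If $u=3i+2$, the edge lies in $T_u$. If $u=3i+1$, it lies
  in $T_{u+1}$ when $v=3i+3$, and in $T_u$ otherwise. If $u=3i$, it lies
  in $T_{u+1}$ when $v\leq 3i+6$. Thus every uncovered edge has both
  ends in $Q_0=3\N$, and its size, measured in the ordered set $Q_0$, is
  at least $4$.

  \step{2}{passing to a larger scale}
  Let $\delta$ be a positive multiple of $4$, and divide $\N$ into the
  \emph{blocks} $B_a=[a\delta,(a+1)\delta)$, $a\in\N$. Call an edge
  \emph{short} if the indices of the blocks containing its ends differ
  by at most $h$, and \emph{long} otherwise. We prove the following
  statement.
  \begin{itemize}
  \item[$(*)$] There is a set $Q\subset\N$ with exactly $\delta/4$
    elements in each block, and a partition of $\N\setminus Q$ into sets
    of size at most $3h$, each supporting a graph, such that these
    graphs cover all edges of size at least $\delta$ except for long
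    edges with both ends in $Q$.
  \end{itemize}

  For $r\in\{0,2,\dots,\delta-2\}$, let $\epsilon_r\in\{0,1\}$ be the
  parity of $r/2$. For an integer $i$, let $W_{r,i}$ be the union of the
  blocks $B_a$ with
  \[
    (2i+\epsilon_r)h\leq a<(2i+\epsilon_r+3)h.
  \]
  Let $X_{r,i}$ consist of the vertices of $W_{r,i}$ that are congruent
  modulo $\delta$ to $r$ if $i$ is even, and to $r+1$ if $i$ is odd. The
  graph $G_{r,i}$ has as its edges
  \begin{itemize}
  \item the short edges inside $W_{r,i}$ whose size is $j\delta+r$ or
    $j\delta+r+1$ for some $j\geq 1$, and
  \item the long edges with at least one end in $X_{r,i}$.
  \end{itemize}

  To see that $X_{r,i}$ supports $G_{r,i}$, we first show by induction
  on $j\geq1$ that an interval containing a plane matching of $j$ short
  edges of $G_{r,i}$ has at least $j\delta+r$ vertices. This is clear
  for $j=1$, so let $j\geq 2$. If one edge of the matching encloses all
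  the others, its size is at least $(j-1)\delta+r+2$, and the next
  permitted size is $j\delta+r$. Otherwise the matching splits into two
  non-empty parts lying in disjoint intervals, and we add the bounds for
  the parts.

  Now let $M$ be a plane matching of $G_{r,i}$ inside an interval $I$.
  The outermost among the short edges of $M$ span pairwise disjoint
  intervals in $W_{r,i}\cap I$. If one of these intervals contains $j$
  short edges of $M$, then it has at least $j\delta$ vertices, and hence
  at least $j$ elements of $X_{r,i}$. No long edge of $M$ has an end in
  such an interval, since it would then be nested inside a short edge.
  Each long edge of $M$ therefore accounts for a further element of
  $X_{r,i}\cap I$, and $|M|\leq|X_{r,i}\cap I|$.

  The sets $X_{r,i}$ have size at most $3h$. They are pairwise disjoint,
  because $W_{r,i}$ and $W_{r,i'}$ can only meet when $|i-i'|\leq 1$.
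  Let $Q$ be the set of vertices in none of them. For given $r$, the
  block $B_a$ lies in two of the sets $W_{r,i}$ if
  $\lfloor a/h\rfloor\equiv\epsilon_r\pmod 2$, and in one of them
  otherwise. The second alternative holds for exactly $\delta/4$ values
  of $r$, so $|Q\cap B_a|=\delta/4$.

  Every long edge with an end outside $Q$ is covered. A short edge of
  size at least $\delta$ has size $j\delta+r$ or $j\delta+r+1$ for some
  $j\geq1$ and some $r\in\{0,2,\dots,\delta-2\}$. If its left end is in
  $B_a$, choose $i$ with $a-2h<(2i+\epsilon_r)h\leq a$. Then both its
  ends are in $W_{r,i}$, and the edge belongs to $G_{r,i}$. This
  proves~$(*)$.

  \step{3}{iteration}
  Put $\delta_i=4(h/4)^i$, which is a multiple of $4$. For
  $i=0,1,\dots$, apply $(*)$ with $\delta=\delta_i$ to the ordered set
  $Q_i$ in place of $\N$, and call the resulting subset $Q_{i+1}$.
  Before this application, all uncovered edges have both ends in $Q_i$
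  and size at least $\delta_i$ in $Q_i$. Indeed, this holds for $i=0$ by
  Step~1, and it passes from $i$ to $i+1$ because a long edge encloses
  at least $h$ whole blocks, which contain $h\delta_i/4=\delta_{i+1}$
  elements of $Q_{i+1}$. Induction also shows that the blocks of $Q_i$
  are its intersections with the intervals $[12h^ia,12h^i(a+1))$. Note
  that a set which supports a graph on $Q_i$ still supports it when the
  graph is regarded as a graph on $\N$.

  Let $n=R(t,k)$, and choose $p\geq 1$ with $12h^{p-1}\leq n<12h^p$.
  After $p$ applications of $(*)$, no edge inside $[0,n)$ is uncovered,
  since this interval meets at most $h$ blocks of $Q_{p-1}$.
  Furthermore,
  \[
    |Q_p\cap[0,n)|\geq
    \Bigl\lfloor\frac{n}{12h^{p-1}}\Bigr\rfloor\frac{\delta_{p-1}}{4}
    \geq\gamma n,\qquad\text{where }\gamma=\frac{1}{6\cdot 4^p}.
  \]
  Restrict all the graphs and their supporting sets to $[0,n)$. The
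  supporting sets then have total size at most $(1-\gamma)n$.

  Suppose that $(1-\gamma)n\leq tk$; in particular, $n\leq 24tk/23$. We
  arrange the supporting sets in $t$ groups, each of total size at most
  $k$. Start with one group for each set coming from $(*)$, and merge
  two groups whenever their total size is at most $k$. These sets lie in
  $Q_0$, so the final number of groups is at most
  $\max\{1,2\lceil n/3\rceil/k\}\leq t$. The sets from Step~1 are
  singletons, and can be used to fill the remaining room in the $t$
  groups. Give each edge the number of a group one of whose graphs
  contains it. In this colouring of $K_n$, monochromatic plane matchings
  have at most $k$ edges, contrary to the choice of $n$.

  Hence $n>tk/(1-\gamma)\geq(1+\gamma)tk$. By~\eqref{eq:trivial},
  $12h^{p-1}\leq 4tk\leq 24th$, so $p\leq 3+\log t/\log h$ and
  $\gamma\geq t^{-2/\log h}/384$.
\end{proof}

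\begin{lemma}\label{lem:upper}
  Let $m\geq 2$ and $L\geq 1$ be integers, and let $n<R(t,k)$ be a
  positive multiple of $m^L$. Then
  \[
    \Bigl(1-\frac5m\Bigr)n\leq\Bigl(1+\frac{4\log(2k)}{L}\Bigr)tk.
  \]
\end{lemma}
\begin{proof}
  Fix a colouring of $K_n$ with $t$ colours in which monochromatic plane
  matchings have at most $k$ edges. For a colour $c$ and an interval
  $I$, let $\nu_c(I)$ be the largest size of a plane matching of colour
  $c$ inside $I$. The sum of $\nu_c$ over pairwise disjoint subintervals
  of $I$ is at most $\nu_c(I)$.

  Consider an interval $I$ divided into $m$ intervals of $\ell$ vertices
  each, called \emph{cells}. For every colour $c$, choose a cell $J_c$
  on which $\nu_c$ is largest, and put $d_c(I)=\nu_c(I)-\nu_c(J_c)$. The
  core of the proof is the inequality
  \begin{equation}\label{eq:local}
    |I|\leq\sum_c\nu_c(I)+4\sum_c d_c(I)+5\ell.
  \end{equation}

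  For a cell $J$, let $N_J$ be the sum of $\nu_c(I)$ over the colours
  with $J_c=J$. Put
  \[
    s_J=\max\{0,\ell-N_J\},\qquad S=\sum_J s_J,\qquad D=\sum_c d_c(I).
  \]
  Since $S\geq|I|-\sum_c\nu_c(I)$, it suffices to show that
  $S\leq 4D+5\ell$. We will find about $S^2/2$ edges which are hard to
  cover by chains.

  Fix a cell $J$. The edges inside $I$ that go from $J$ to a later cell
  and have a colour $c$ with $J_c=J$ form the union of a family
  $\mathcal A_J$ of $N_J$ chains. For $P\in\mathcal A_J$ and a vertex
  $v\in I$ to the right of $J$, let $r_P(v)$ be the largest left end of
  an edge of $P$ whose right end is at most $v$; if there is no such
  edge, let $r_P(v)=\min J$. The function $r_P$ is non-decreasing. For
  $1\leq i\leq s_J$, let $f_{J,i}(v)$ be the least $u\in J$ such that
  \[
    |\{w\in J:w\leq u\}|-|\{P\in\mathcal A_J:r_P(v)\leq u\}|\geq i.
  \]
  As $u$ runs from $\min J-1$ to $\max J$, the left-hand side goes from
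  $0$ to $s_J$. It increases by at most $1$ at each step, and it
  increases at $u$ only if no $r_P(v)$ equals $u$. For fixed $u$, it is
  non-decreasing in $v$. It follows that $f_{J,i}(v)$ exists, and that
  \begin{enumerate}
  \item[(a)] $f_{J,i}(v)$ is strictly increasing in $i$ and
    non-increasing in $v$;
  \item[(b)] $f_{J,i}(v)\neq r_P(v)$ for every $P\in\mathcal A_J$.
  \end{enumerate}

  Likewise, the edges inside $I$ that come to $J$ from an earlier cell
  and have a colour $c$ with $J_c=J$ form the union of a family
  $\mathcal B_J$ of $N_J$ chains. For $P\in\mathcal B_J$ and $u\in I$ to
  the left of $J$, let $r_P(u)$ be the largest right end of an edge of
  $P$ whose left end is at most $u$, or $\min J$ if there is none. The
  same formula, with $\mathcal B_J$ in place of $\mathcal A_J$, defines
  vertices $g_{J,i}(u)\in J$ for $1\leq i\leq s_J$, and these satisfy
  the analogues of (a) and (b).

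  Order the pairs $(J,i)$ with $1\leq i\leq s_J$ lexicographically, and
  identify them with $1,\dots,S$. Let $x=(J,i)$ and $y=(J',j)$, where
  $J$ is to the left of $J'$. By (a), the map $v\mapsto g_y(f_x(v))$ is
  a non-decreasing map of the finite ordered set $J'$ to itself, so it
  has a fixed point. We can therefore choose an edge $e(x,y)=uv$ with
  \[
    u=f_x(v)\qquad\text{and}\qquad v=g_y(u).
  \]
  Call the chosen edges \emph{special}.

  Suppose that $e(x,y)=uv$ and $e(x',y')=u'v'$ satisfy
  $uv\preceq u'v'$. We claim that
  \begin{equation}\label{eq:order}
    x\leq x'\text{, strictly if }u<u';\qquad
    y\leq y'\text{, strictly if }v<v'.
  \end{equation}
  The first part is clear if $u$ and $u'$ are in different cells. If
  they are in the same cell, it follows from (a) and
  \[
    f_x(v)=u\leq u'=f_{x'}(v')\leq f_{x'}(v).
  \]
  The second part is proved in the same way, using $g$. In particular,
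  different pairs $(x,y)$ give different edges, so the number of special
  edges is
  \[
    \frac12\Bigl(S^2-\sum_J s_J^2\Bigr)\geq\frac{S(S-\ell)}2.
  \]
  We now bound this number from above, classifying a special edge $uv$
  of colour $c$ by its position relative to $J_c$.

  \case{1}{$u\in J_c$}
  Such an edge lies in a chain $P\in\mathcal A_J$, where $J=J_c$. By (b)
  and the definition of $r_P$, we have $u<r_P(v)$. So $P$ has an edge
  with left end $w>u$ and right end at most $v$; being comparable with
  $uv$, this edge is $wv$. Consequently, every edge of $P$ that comes
  after $uv$ has its left end greater than $u$. By~\eqref{eq:order}, the
  special edges in $P$ have distinct values of $x$, and so there are at
  most $s_J$ of them. Since $N_J<\ell$ whenever $s_J>0$, this case
  accounts for at most $\sum_J N_Js_J\leq\ell S$ edges.

  \case{2}{$v\in J_c$}
  Exchanging the roles of the left and right ends in Case~1, we find
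  that each chain of $\mathcal B_J$ contains at most $s_J$ special
  edges. This again gives at most $\ell S$ edges.

  \case{3}{$u,v\notin J_c$}
  An edge with no end in $J_c$ is disjoint from all edges inside $J_c$.
  So the edges of colour $c$ inside $I$ with no end in $J_c$ contain no
  plane matching with more than $d_c(I)$ edges, and they are a union of
  $d_c(I)$ chains. By~\eqref{eq:order}, the sum $x+y$ strictly increases
  along the special edges of any chain, so a chain has at most $2S$ of
  them. This case accounts for at most $2DS$ edges.
  \smallskip

  Altogether $S(S-\ell)/2\leq 2\ell S+2DS$. Hence $S\leq 4D+5\ell$,
  and~\eqref{eq:local} is proved.

  Now, for each $i=0,\dots,L$, divide the vertex set into consecutive
  intervals of size $m^i$. These intervals form a forest, in which the
  children of an interval $I$ with $|I|>1$ are its $m$ cells. For a
  colour $c$, let $T_c(I)$ be the sum of $d_c$ over $I$ and its
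  descendants, with $d_c=0$ on single vertices. The usual argument of
  merging smaller sets into larger ones gives
  \begin{equation}\label{eq:merge}
    T_c(I)\leq\nu_c(I)\log\bigl(2\nu_c(I)\bigr),
  \end{equation}
  where $0\log 0=0$. To verify this by induction, assume that
  $\nu=\nu_c(I)\geq 1$, and write
  \[
    T_c(I)=T_c(J_c)+\sum_{J\neq J_c}\bigl(T_c(J)+\nu_c(J)\bigr)
    +\Bigl(\nu-\sum_J\nu_c(J)\Bigr).
  \]
  The first term is at most $\nu_c(J_c)\log(2\nu)$. For $J\neq J_c$, we
  have $\nu_c(J)\leq\nu/2$, so the corresponding term is at most
  $\nu_c(J)\log(2\nu)$. The last term is non-negative and
  $\log(2\nu)\geq1$, so~\eqref{eq:merge} follows.

  By~\eqref{eq:merge}, the sum of $d_c$ over the whole forest is at most
  $k\log(2k)$. Adding up~\eqref{eq:local} over all intervals of the
  forest with sizes $m,\dots,m^L$, we obtain
  \[
    Ln\leq Ltk+4tk\log(2k)+\frac{5Ln}{m},
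  \]
  which is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Put $\rho=R(t,k)/(tk)-1$. If $k<24$, then~\eqref{eq:trivial} gives
  $\rho\geq 1/t=(2k)^{2-\lambda}\geq 48^{-\lambda}$. If $k\geq 24$, the
  number $h$ in Lemma~\ref{lem:lower} satisfies $2k\leq 12h\leq h^3$, so
  $\rho\geq 2^{-6\lambda}/384$. As $\lambda\geq 2$, we have
  $\rho\geq 2^{-11\lambda}$ in both cases.

  For the upper bound we may assume that $\lambda$ is large, because
  $\rho\leq 3$ by~\eqref{eq:trivial}. Take
  \[
    m=\lfloor\lambda\rfloor\qquad\text{and}\qquad
    L=\Bigl\lfloor\frac{\log t}{2\log m}\Bigr\rfloor.
  \]
  Since $\log t=(\lambda-2)\log(2k)$, we have
  $L\geq\lambda\log(2k)/(4\log\lambda)\geq 1$. Also $m^L\leq\sqrt t$.
  Applying Lemma~\ref{lem:upper} to the largest multiple of $m^L$ that
  is less than $R(t,k)$, we get
  \[
    1+\rho\leq\frac{1+16(\log\lambda)/\lambda}{1-5/m}+\frac1{\sqrt t}
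    =1+O\Bigl(\frac{\log\lambda}{\lambda}\Bigr),
  \]
  where the last step uses $t\geq 2^{\lambda-2}$.
\end{proof}

\end{document}
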